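# Optimal Sparse Acceleration with Unknown Parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** A convex risk with a $d_0$-sparse minimizer in $\mathbb R^d$ is to be minimized from one stochastic gradient per round. We give a procedure whose excess risk is of order
$$\frac{d_0B^2}{\alpha T}\Big(\log\frac{ed}{d_0}+\log\frac1\delta+\log\log (eT)\Big)$$
at all times $T$, with probability $1-\delta$. It is not given the sparsity $d_0$, the curvature $\alpha$ or the gradient bound $B$, and it needs curvature only on a cone. All three terms are necessary. We also show that the optimal cumulative risk scales as $d_0\log(dT)$ rather than $d_0\log d\log T$. The two optimal rates can be reached together when the parameters are known, but not when $d_0$ is unknown.

## 1 Introduction

Sparsity and curvature both speed up stochastic optimization. Agarwal, Negahban and Wainwright (2012) combined them to reach the rate $d_0\log(d)/T$, by solving a sequence of $\ell_1$-penalized problems. Gaillard and Wintenberger (2017) obtained it by restarting exponential weights in shrinking balls. With probability $1-\delta$, the instantaneous and cumulative risks of their procedure SAEW have the leading terms
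$$\frac{d_0B^2}{\alpha T}\log\frac{d\log T}{\delta}\qquad\text{and}\qquad \frac{d_0B^2}{\alpha}\log\Big(\frac{d\log T}{\delta}\Big)\log T .$$
SAEW needs a strongly convex risk and the values of $d_0$, $\alpha$, $B$ and $U\ge\|\theta^*\|_1$. Its authors asked whether these can be calibrated for general losses with one gradient per round, and whether strong convexity can be restricted.

Later work gave partial answers. The procedure SABOA of Gaillard and Wintenberger (2018) adapts to $d_0$ and $\alpha$. It assumes growth on the whole ball, loses logarithmic factors in $T$, and loses a factor $d_0$ when $\theta^*$ is on the boundary. That paper also asks for an efficient algorithm with regret $\tilde O(d_0)$ against adversarial strongly convex losses. For smooth losses, Juditsky, Kulunchakov and Tsyntseus (2020) and Ilandarideva et al. (2023) replace $B$ by the noise level at the optimum, the latter under a restricted condition. Their rates keep the factor $\log d$. Shen, Zhang and Zhou (2026) and Yang and Sun (2026) study streaming methods for regression models.

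In batch regression, the minimax rate $d_0\log(ed/d_0)/T$ is attained without knowing $d_0$ by the Slope estimator of Bogdan et al. (2015); see Su and Candès (2016) and Bellec, Lecué and Tsybakov (2018). A gradient method has the further difficulty that its step size depends on the unknown distance to the solution. The bisection of Carmon and Hinder (2022) finds this distance at a multiplicative log-log cost. Lawrence et al. (2026) remove that cost by minimizing a regularized empirical risk, which requires access to whole loss functions.

Our goal is to reach the minimax rate with one gradient per round and no tuning. The main tool is a subroutine that searches for the distance and the direction with the same gradients, so that the two costs add instead of multiplying.

Section 2 fixes the setting. Section 3 contains the procedure and the main theorem. Section 4 treats the cumulative risk and the adversarial question. Section 5 gives lower bounds. The proofs are in the supplementary material.

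## 2 Preliminaries

Let $\ell_t:\mathbb R^d\to\mathbb R$ be i.i.d. convex losses and let $F=\mathbb E[\ell_t]$. Let $\theta^*$ minimize $F$ over $\Theta=\{\theta:\|\theta\|_1\le U\}$, possibly on the boundary. We assume $\|\theta^*\|_0\le d_0$, with $1\le d_0\le d$. The sign $\lesssim$ hides universal constants only, and $\mathbb E_{t-1}$ is the expectation given the past.

**Online optimization setting.** In round $t$, a procedure queries $\theta_t\in\Theta$ and observes only a subgradient $g_t=\nabla\ell_t(\theta_t)$, with $\|g_t\|_\infty\le B$ almost surely. It then outputs an estimator $\tilde\theta_t\in\Theta$. We control $\operatorname{Risk}(\tilde\theta_T)$ and $\operatorname{Risk}_{1:T}$, where
$$\operatorname{Risk}(\theta)=F(\theta)-F(\theta^*),\qquad \operatorname{Risk}_{1:T}=\sum_{t=1}^T\operatorname{Risk}(\theta_t).$$

**Curvature.** SAEW assumes that $F$ is $2\alpha$-strongly convex, which we call (SC). This implies quadratic growth:
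$$\operatorname{Risk}(\theta)\ge\alpha\|\theta-\theta^*\|_2^2\quad\text{for all }\theta\in\Theta.\tag{QG}$$
Write $|v|_{(1)}\ge\dots\ge|v|_{(d)}$ for the sorted absolute entries of $v$. Our main theorem needs only *restricted growth* (RG). This is the inequality in (QG), required only when $\Delta=\theta-\theta^*$ satisfies
$$\sum_{i>d_0}\sqrt{\log(ed/i)}\,|\Delta|_{(i)}\le3\sum_{i\le d_0}\sqrt{\log(ed/i)}\,|\Delta|_{(i)} .$$
It is an analogue of the weighted restricted eigenvalue condition of Bellec et al. (2018).

Condition (RG) forces
$$\alpha U\le 2B.\tag{1}$$
Indeed, some vertex $\theta$ of $\Theta$ has $\|\theta-\theta^*\|_0\le d_0$ and $\|\theta-\theta^*\|_2\ge U$, while its risk is at most $2BU$.

Throughout, $\delta\in(0,1)$ and
$$\Lambda_T(s)=\log\frac{ed\,\log(eT)}{s\,\delta}.$$

## 3 Acceleration procedure for unknown parameters

### 3.1 Convex optimization at an unknown scale

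For $L\ge1$, define the sorted norm
$$N(v)=\sum_{i=1}^dw_i|v|_{(i)},\qquad w_i=\sqrt{L+\log(ed/i)} .\tag{2}$$
It satisfies $\sqrt L\|v\|_1\le N(v)\le w_1\|v\|_1$. Given a center $c\in\Theta$ and a radius $r>0$, put $\epsilon_r=r/(d\sqrt L)$ and
$$h_r(y)=(|y|+\epsilon_r)\sqrt{L+\log(1+|y|/\epsilon_r)},\qquad K_r=\Big\{x\in\Theta:\sum_ih_r(x_i-c_i)\le3r\Big\}.$$
Define $\phi_r$ by $\phi_r''=1/h_r$ and $\phi_r(0)=\phi_r'(0)=0$.

> **Algorithm 1: subroutine**
>
> **Parameters:** $c\in\Theta$, $n=2^k$, $L\ge 1$. Set $D=2Uw_1$ and $\mathcal R=\{2^{-j}D:0\le j<k\}$.
>
> For $t=1,\dots,n$:
> - for each $r\in\mathcal R$, let $x_t^r$ minimize $\;r\sum_{\tau<t}\omega_\tau^r\langle z_\tau,x\rangle+\frac{\sqrt n}2\sum_i\phi_r(x_i-c_i)$ over $K_r$;
> - form the probability vector $p_t^r\propto\exp\big(\frac L{5\sqrt n}\sum_{\tau<t}a_\tau^r\big)$;
> - let $\rho_t$ be the least $\rho\in\mathcal R$ with $\sum_{r\le\rho}p_t^r\ge\frac12$, and set $\omega_t^r=1/\max(r,\rho_t)$;
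> - query $\theta_t=\sum_rp_t^r\omega_t^rx_t^r\big/\sum_rp_t^r\omega_t^r$ and receive $z_t\in\mathbb R^d$;
> - set $a_t^r=\omega_t^r\langle z_t,\theta_t-x_t^r\rangle+\frac{100}{\sqrt n}\big(\mathbf 1\{r<\rho_t\}-\frac12\big)$.
>
> **Output:** the average $\bar x$ of the $n/4$ queries with the smallest $\rho_t$.

The weights $\omega_t^r$ keep all gains $a_t^r$ in a common range. They act like the confidences of Blum and Mansour (2007), and the use of a median recalls the noisy bisection of Horstein (1963). The second term of $a_t^r$ pushes the median down whenever smaller radii do as well.

**Lemma 1.** *Let $L\ge\max(1,\log k)$ and $n\ge2500L$. Let $H$ be convex, with minimizer $u$ over $\Theta$. Assume that $\|z_t\|_\infty\le1$ and that $\mathbb E_{t-1}z_t$ is within sup-distance $\beta_t$ of a subgradient of $H$ at $\theta_t$. Then, with probability at least $1-e^{-L}$,*
$$H(\bar x)-H(u)\le\frac{600}{\sqrt n}\Big(N(u-c)+\frac Dn\Big)+\frac{1500D}{n\sqrt L}\sum_{t=1}^n\beta_t .$$

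### 3.2 The acceleration procedure

Like Agarwal et al. (2012), we minimize penalized risks over sessions of doubling length. By Lemma 1, no radius has to be prescribed.

The unknown $B$ is handled by splitting time into *runs*. Each run has a *level* $b$, and the first level is $0$. A run ends with the first round in which $\|g_t\|_\infty>b$. That gradient is discarded, and the next level is the least element of $\{2^j:j\in\mathbb Z\}$ that is at least $\|g_t\|_\infty$. At level $0$ all queries are $0$. The positive levels are distinct powers of two below $2B$, so
$$\textstyle\sum_b b\le4B,\qquad\sum_bb^2\le8B^2.\tag{3}$$

> **Algorithm 2: acceleration**
>
> **Parameters:** $U$, $\delta$. Set $L_k=\log(10k^3/\delta)$. Let $k_0$ be the least $k\ge1$ with $2^k\ge10^8(L_k+\log(ed))$.
>
> In a run of level $b>0$, start from $c=0$. For $k=k_0,k_0+1,\dots$, until the run ends:
> - set $n=2^k$, $L=L_k$ and $\lambda=10^4b/\sqrt n$;
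> - perform Algorithm 1 with $z_t=(g_t+\lambda\xi_t)/(2b)$, where $\xi_t\in\partial N(\theta_t)$;
> - replace $c$ by the output.
>
> **Estimator at time $T$:** $\tilde\theta_T=\sum_b(T_b/T)\,\tilde\theta^b$. Here $T_b$ counts the rounds played at level $b$, and $\tilde\theta^b$ is the latest output of that run. If the run has no output, $\tilde\theta^b$ is the average of its queries.

A round of session $k$ uses memory $O(kd)$. It solves $k$ convex programs, each with a separable objective and two separable constraints.

Our main result follows. It is proved in Appendix A.2.

**Theorem 2.** *Under (RG), with probability at least $1-\delta$, Algorithm 2 satisfies for all $T\ge1$*
$$\operatorname{Risk}(\tilde\theta_T)\lesssim\min\bigg\{\frac{d_0B^2\Lambda_T(d_0)}{\alpha T},\;\;B\|\theta^*\|_1\sqrt{\frac{\Lambda_T(1)}T}+\frac{UB\Lambda_T(1)}T\bigg\}.$$
*The second bound holds without (RG).*

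*Remark 3.1.* Compared with Theorem 1 of Gaillard and Wintenberger (2017), $\log d$ becomes $\log(ed/d_0)$, (SC) becomes (RG), and $d_0,\alpha,B$ are no longer inputs. The numerical constants are large, and we have not tried to reduce them.

*Remark 3.2.* The proof also applies with the constant weights $w_i=\sqrt{L+\log(ed)}$. Growth is then needed only on the usual Lasso cone $\sum_{i>d_0}|\Delta|_{(i)}\le3\sum_{i\le d_0}|\Delta|_{(i)}$, and $\Lambda_T(d_0)$ becomes $\Lambda_T(1)$.

*Remark 3.3 (the input $U$ cannot be dropped as well).* Suppose, as for SAEW, that $B$ bounds the gradients only on the ball of radius $2U$, and that both numbers are unknown. We use a rare-gradient argument in the spirit of Carmon and Hinder (2024).

Take $d=1$ and $\delta\le1/4$. On the loss $(\theta-3)^2$, a procedure obeying Theorem 2 has $\tilde\theta_T\ge5/2$ with probability at least $3/4$, for some $T$. Now add $4T[4(\theta-1)_++M(\theta-2)_+]$ to the loss with probability $1/(4T)$. The new problem has $\theta^*=U=\alpha=1$ and $B=10+16T$, whatever $M>0$. With probability at least $9/16$, the added term does not occur up to time $T$ and the risk is at least $M/2$. Letting $M\to\infty$ gives a contradiction.

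## 4 Cumulative risk

Algorithm 2 may query far from $\theta^*$, and Theorem 6 will show that this is unavoidable. To control the cumulative risk we work coordinate by coordinate. The procedures of this section produce $y_t\in[-U,U]^d$. Given a gradient level $b$, they set
$$\theta_t=\frac{y_t}{\max(1,\|y_t\|_1/U)},\qquad z_t=\frac{g_t}{3b}+\frac23\operatorname{sign}(y_t)\mathbf 1\{\|y_t\|_1>U\}.\tag{4}$$
This is a variant of the constraint reduction of Cutkosky and Orabona (2018). For $0<\eta\le1/(40U)$, we use quadratic surrogates in the style of van Erven and Koolen (2016):
$$f_{t,i}(x)=\eta z_{t,i}(x-y_{t,i})+5\eta^2(x-y_{t,i})^2 .$$
The *$\eta$-learner* of coordinate $i$ is projected gradient descent on $[-U,U]$ for these functions. It starts at $0$, and its $\tau$-th step size is $1/(5\eta^2(\tau+1))$.

### 4.1 Known parameters

Each coordinate mixes its learner with the value $0$, using the fixed-share update of Herbster and Warmuth (1998). The final averaging is that of Lacoste-Julien, Schmidt and Bach (2012).

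> **Algorithm 3: known parameters**
>
> **Parameters:** $d_0,\alpha,U,B$. Set $b=B$, $\eta=\alpha/(144B)$ and $q_{1,i}=p=d_0/(2d)$.
>
> For $t\ge1$, with $x_{t,i}$ the iterates of the $\eta$-learners:
> - set $y_{t,i}=q_{t,i}x_{t,i}$ and apply (4);
> - set $\operatorname{logit}q_{t,i}^+=\operatorname{logit}q_{t,i}+f_{t,i}(0)-f_{t,i}(x_{t,i})-\nu_t$, with the least $\nu_t\ge0$ such that $\sum_iq_{t,i}^+\le d_0$;
> - set $q_{t+1,i}=(tq_{t,i}^++p)/(t+1)$ and $\tilde\theta_t=\sum_{\tau\le t}\tau\theta_\tau/\sum_{\tau\le t}\tau$.

**Theorem 3.** *Under (QG), with probability at least $1-\delta$, Algorithm 3 satisfies for all $T\ge1$*
$$\operatorname{Risk}_{1:T}\lesssim\frac{d_0B^2}\alpha\log\frac{edT}{d_0\delta}\qquad\text{and}\qquad\operatorname{Risk}(\tilde\theta_T)\lesssim\frac{d_0B^2\Lambda_T(d_0)}{\alpha T}.$$
*For a single fixed $T$, $\Lambda_T(d_0)$ can be replaced by $\log(ed/(d_0\delta))$.*

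*Remark 4.1.* Gaillard and Wintenberger (2017) argue that the product $\log d\log T$ is optimal, by summing the minimax instantaneous risks over time. Theorem 3 shows that it is not. Summing gives no lower bound because the hardest problem changes with $t$.

### 4.2 Calibration of the parameters

We combine the Prod weights of Cesa-Bianchi, Mansour and Stoltz (2007) with a shrinkage toward zero. As in coin betting (Cutkosky and Orabona, 2018), the regret of a coordinate against the value $0$ then stays bounded.

> **Algorithm 4: calibration**
>
> **Parameter:** $U$. Use the runs of Section 3.2. In each run of level $b>0$, restart everything and count rounds from $t=1$.
>
> For $j\ge1$, let $\eta_j=2^{-j}/(20U)$ and initialize $P_i^j=2^{-j}$. The $\eta_j$-learners $x_{t,i}^j$ start in round $2^j$. In round $t$, with $j$ ranging over $2^j\le t$:
> - set $y_{t,i}=\sum_j\eta_jP_i^jx_{t,i}^j\big/\big(d/U+\sum_j\eta_jP_i^j\big)$ and apply (4);
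> - multiply $P_i^j$ by $1+\eta_jz_{t,i}(y_{t,i}-x_{t,i}^j)$.

A round costs $O(d\log(eT))$ operations.

**Theorem 4.** *For every sequence with $\|g_t\|_\infty\le B$, every $u\in\Theta$ with $\|u\|_0\le d_0$, and all $a>0$ and $T\ge1$, Algorithm 4 satisfies*
$$\sum_{t=1}^T\Big(\langle g_t,\theta_t-u\rangle-a\|\theta_t-u\|_2^2\Big)\lesssim d_0\Big(\frac{B^2}a+BU\Big)\log(edT).\tag{5}$$
*Consequently, the following two quantities are $\lesssim d_0B^2\log(edT)/\alpha$:*

- *$\mathbb E\operatorname{Risk}_{1:T}$, under (QG);*
- *the regret $\sum_{t\le T}(\ell_t(\theta_t)-\ell_t(u))$, for any individual sequence of $2\alpha$-strongly convex losses with $\|\nabla\ell_t\|_\infty\le B$ on $\Theta$.*

*Remark 4.2.* The second statement answers the question in Section 3.3 of Gaillard and Wintenberger (2018). Their efficient algorithm has regret $\tilde O(\min\{\sqrt{d_0d},\sqrt{d_0}\,T^{1/4}\})$.

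## 5 Lower bounds

Let $\mathcal P(d_0,\alpha,U,B)$ be the class of problems of Section 2 that satisfy (SC). Procedures may be randomized. The first result, proved by classical testing arguments, shows that our rates are optimal even when all parameters are known.

**Theorem 5.** *Let $\alpha U\le B/8$, $\delta\le1/16$ and $T_0=\big(\frac{d_0B}{\alpha U}\big)^2\log\frac{ed}{d_0\delta}$. Every procedure has the following properties on $\mathcal P(d_0,\alpha,U,B)$.*

*(a) If $T\ge T_0$, then on some problem $\operatorname{Risk}(\tilde\theta_T)\gtrsim\frac{d_0B^2}{\alpha T}\log\frac{ed}{d_0\delta}$ with probability greater than $\delta$.*

*(b) If $\mathbb P(\forall T:\operatorname{Risk}(\tilde\theta_T)\le\varepsilon_T)\ge1/2$ on every problem, then $\varepsilon_T\gtrsim\frac{d_0B^2}{\alpha T}\log\log T$ for infinitely many $T$.*

*(c) If $T\ge T_0^2$, then on some problem $\mathbb E\operatorname{Risk}_{1:T}\gtrsim\frac{d_0B^2}\alpha\log(edT)$.*

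One would like a single procedure that has the guarantees of Theorem 3 and no tuning. There is none, even if $d_0$ is the only unknown.

**Theorem 6.** *Fix $\kappa\ge1$. There is $c_\kappa>0$ such that, for all large $d$ and all $\delta<2^{-16}$, some horizon $T\le d^3\log(1/\delta)$ has the following property. Suppose that one procedure satisfies*
$$\mathbb P\big(\operatorname{Risk}_{1:T}\le d_0(\log d)^\kappa\big)\ge1-\delta\quad\text{on }\mathcal P(d_0,1,1,6),\text{ for every }d_0 .$$
*Then, for any estimator built from its observations, some problem in $\mathcal P(d,1,1,6)$ gives, with probability greater than $\delta$,*
$$\operatorname{Risk}(\tilde\theta_T)\ge c_\kappa\,\frac dT\,\frac{\log d}{\log\log d}\,\log\frac1\delta .$$

*Remark 5.1.* For fixed $\delta$, Theorem 2 gives $O(d\log\log d/T)$ on this class. Its rate is therefore incompatible with an adaptive cumulative risk $d_0\operatorname{polylog}(d)$. Next take $\delta=1/d$ and $\kappa=2$, and let $\tilde\theta_T$ be the average query. By Jensen's inequality, no procedure that ignores $d_0$ satisfies the first bound of Theorem 3. This is why Theorem 4 bounds the cumulative risk in expectation.

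Gaillard and Wintenberger (2017) suggested, in their section on the square loss, that strong convexity on sparse subspaces might suffice. For general losses in the setting of Section 2 it does not, whatever the computing power.

**Proposition 7.** *Let $k\ge2$ and $d\ge4k(T+1)$. For every procedure there is a problem with $d_0=U=1$ and $B=7$ such that $F$ is $\frac2{k+1}$-strongly convex on each $k$-dimensional coordinate subspace, and $\operatorname{Risk}(\tilde\theta_T)\ge1/(8\sqrt T)$ with probability at least $1/2$.*

*Remark 5.2.* Theorem 5(b) concerns bounds that are uniform in time. We do not know whether $\log\log T$ can be removed from Theorem 2 at a fixed horizon. We also leave open the optimal cumulative risk under (RG) alone.

## References

- A. Agarwal, S. Negahban, M. Wainwright (2012). Stochastic optimization and sparse statistical recovery. arXiv:1207.4421.
- P. Bellec, G. Lecué, A. Tsybakov (2018). Slope meets Lasso: improved oracle bounds and optimality. *Ann. Statist.*
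- A. Blum, Y. Mansour (2007). From external to internal regret. *JMLR*.
- M. Bogdan, E. van den Berg, C. Sabatti, W. Su, E. Candès (2015). SLOPE: adaptive variable selection via convex optimization. *Ann. Appl. Stat.*
- Y. Carmon, O. Hinder (2022). Making SGD parameter-free. *COLT*.
- Y. Carmon, O. Hinder (2024). The price of adaptivity in stochastic convex optimization. *COLT*.
- N. Cesa-Bianchi, Y. Mansour, G. Stoltz (2007). Improved second-order bounds for prediction with expert advice. *Machine Learning*.
- A. Cutkosky, F. Orabona (2018). Black-box reductions for parameter-free online learning in Banach spaces. *COLT*.
- T. van Erven, W. Koolen (2016). MetaGrad: multiple learning rates in online learning. *NeurIPS*.
- R. Farrell (1964). Asymptotic behavior of expected sample size in certain one sided tests. *Ann. Math. Statist.*
- P. Gaillard, O. Wintenberger (2017). Sparse accelerated exponential weights. *AISTATS*; arXiv:1610.05022.
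- P. Gaillard, O. Wintenberger (2018). Efficient online algorithms for fast-rate regret bounds under sparsity. arXiv:1805.09174.
- M. Herbster, M. Warmuth (1998). Tracking the best expert. *Machine Learning*.
- M. Horstein (1963). Sequential transmission using noiseless feedback. *IEEE Trans. Inform. Theory*.
- S. Ilandarideva, Y. Bekri, A. Juditsky, V. Perchet (2023). Stochastic mirror descent for large-scale sparse recovery. *AISTATS*.
- A. Juditsky, A. Kulunchakov, H. Tsyntseus (2020). Sparse recovery by reduced variance stochastic approximation. arXiv:2006.06365.
- S. Lacoste-Julien, M. Schmidt, F. Bach (2012). A simpler approach to obtaining an $O(1/t)$ convergence rate for the projected stochastic subgradient method. arXiv:1212.2002.
- J. Lawrence, A. Kalinsky, H. Bradfield, Y. Carmon, O. Hinder (2026). The sample complexity of parameter-free stochastic convex optimization. *JMLR*; arXiv:2506.11336.
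- P. Massart (2007). *Concentration Inequalities and Model Selection*. Springer.
- F. Orabona (2019). A modern introduction to online learning. arXiv:1912.13213.
- Y. Shen, Y. Zhang, W.-X. Zhou (2026). SGD with dependent data: optimal estimation, regret, and inference. arXiv:2601.01371.
- W. Su, E. Candès (2016). SLOPE is adaptive to unknown sparsity and asymptotically minimax. *Ann. Statist.*
- A. Tsybakov (2009). *Introduction to Nonparametric Estimation*. Springer.
- S. Yang, Q. Sun (2026). Online generalized sparse regression: how does overparametrization help? arXiv:2608.17466.

---

# SUPPLEMENTARY MATERIAL

## A Proofs

The standard facts (F1)–(F6) are stated in Appendix B.

### A.1 Proof of Lemma 1

Since $N(u-c)\le D$, there is a least $r\in\mathcal R$ with $r\ge N(u-c)$. We fix this $r$. It satisfies $r\le2N(u-c)+2D/n$.

**Step 1. The learner of radius $r$.** For $y>0$ we have $h_r'(y)=\sqrt A+1/(2\sqrt A)$, where $A=L+\log(1+y/\epsilon_r)\ge1$. This derivative is positive and increasing, so $h_r$ and $K_r$ are convex. From $h_r(y)\ge(|y|+\epsilon_r)\sqrt L$ we get
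$$\|x-c\|_1\le2r/\sqrt L\qquad\text{for }x\in K_r.\tag{6}$$
The same holds for every radius in $\mathcal R$.

Let $v=u-c$. Then $i\sqrt L\,|v|_{(i)}\le N(v)\le r$, so $1+|v|_{(i)}/\epsilon_r\le1+d/i\le ed/i$. Since $\sum_i\log(ed/i)\le2d$, Jensen's inequality gives
$$\sum_ih_r(v_i)\le N(v)+\epsilon_r\sum_i\sqrt{L+\log(ed/i)}\le r+\epsilon_rd\sqrt{L+2}\le3r .$$
Hence $u\in K_r$.

Let $\psi(x)=\sum_i\phi_r(x_i-c_i)$. For $y>0$ we have $\phi_r'(y)=2(\sqrt A-\sqrt L)$. Thus $0\le\phi_r\le2h_r$, and $0\le\psi\le6r$ on $K_r$. For $x\in K_r$ and $\zeta\in\mathbb R^d$, Cauchy–Schwarz gives
$$\zeta^\top\nabla^2\psi(x)\zeta=\sum_i\frac{\zeta_i^2}{h_r(x_i-c_i)}\ge\frac{\|\zeta\|_1^2}{3r}.$$
We apply (F1) to the regularizer $\frac{\sqrt n}2\psi$ and the vectors $r\omega_t^rz_t$, whose sup-norms are at most $1$. Dividing by $r$,
$$\sum_t\omega_t^r\langle z_t,x_t^r-u\rangle\le6\sqrt n.\tag{7}$$

**Step 2. Aggregation of the radii.** The definition of $\rho_t$ gives
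$$\sum_{s\in\mathcal R}p_t^s\omega_t^s\ge\frac1{2\rho_t}\qquad\text{and}\qquad\sum_{s<\rho_t}p_t^s<\frac12 .$$
The first inequality, together with (6) and $s\,\omega_t^s\le1$, yields $\|\theta_t-c\|_1\le4\rho_t/\sqrt L$. Therefore, for all $s\in\mathcal R$,
$$|a_t^s|\le6/\sqrt L+50/\sqrt n\le7/\sqrt L .$$
The second inequality and the definition of $\theta_t$ yield $\sum_sp_t^sa_t^s\le0$.

Put $\eta=L/(5\sqrt n)$. By Hoeffding's lemma, $\log\sum_s\exp(\eta\sum_{\tau\le t}a_\tau^s)$ grows by at most $49\eta^2/(2L)$ per round. Hence
$$\sum_ta_t^r\le\frac{\log k}\eta+\frac{49\eta n}{2L}\le10\sqrt n.\tag{8}$$

**Step 3. Conclusion.** We have $\omega_t^r\|\theta_t-u\|_1\le5/\sqrt L$. By (F2) with the best $\nu$, with probability at least $1-e^{-L}$,
$$\sum_t\omega_t^r\langle\mathbb E_{t-1}z_t-z_t,\theta_t-u\rangle\le5\sqrt{2n}\le8\sqrt n .$$
Put $\bar\beta=5\sum_t\beta_t/\sqrt L$. Adding (7) and (8) and using the convexity of $H$,
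$$\sum_t\omega_t^r\big(H(\theta_t)-H(u)\big)+\frac{100}{\sqrt n}\,\#\{t:\rho_t>r\}\le74\sqrt n+\bar\beta .$$
All terms on the left are nonnegative. We distinguish two cases.

- If $\bar\beta\le\sqrt n$, then $\rho_t>r$ in at most $3n/4$ rounds. The selected rounds thus have $\omega_t^r=1/r$, and Jensen's inequality gives $H(\bar x)-H(u)\le300r/\sqrt n$.
- If $\bar\beta>\sqrt n$, we use $\omega_t^r\ge1/D$ and get $H(\bar x)-H(u)\le300D\bar\beta/n$.

Each case implies the claim. ∎

### A.2 Proof of Theorem 2

We have $L_{k+1}\le2L_k$. Hence every session has $n\ge10^8w_1^2$, that is, $\lambda w_1\le b$. In particular $\|\lambda\xi_t\|_\infty\le b$. We also have $2^{k_0}\lesssim\log(ed/\delta)$.

In session $k$ of level $b$, let $G=F+\lambda N$ and let $u$ minimize $G$ over $\Theta$.

**Step 1. An event on which all sessions succeed.** Let $b_t$ be the level of round $t$. Put $Y_t=\|g_t\|_\infty\mathbf 1\{\|g_t\|_\infty>b_t\}$ and $\beta_t=\mathbb E_{t-1}Y_t$. By (3), $\sum_tY_t\le4B$. By (F3), with probability at least $1-\delta/2$,
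$$\sum_{t\ge1}\beta_t\lesssim BL_1 .\tag{9}$$

We claim that, with probability at least $1-\delta/2$, every completed session satisfies
$$n\big(G(\bar x)-G(u)\big)\le\tfrac18n\lambda N(u-c)+bU+J_{b,k},\tag{10}$$
where
$$J_{b,k}=3000\,U\frac{w_1}{\sqrt L}\sum_{t\in\text{session}}\beta_t+16\,Ubn\,\mathbf 1\{b<4^{-k}B\}.$$

If $b<4^{-k}B$, then (10) is deterministic. Indeed $\|\mathbb E_{t-1}g_t\|_\infty\le b+\beta_t$, so $0\le G(\theta_t)-G(u)\le2U(2b+\beta_t)$, and Jensen's inequality applies.

If $b\ge4^{-k}B$, we condition on the past at the start of the session. Consider the fictitious session that uses $g_t\mathbf 1\{\|g_t\|_\infty\le b\}$ in place of $g_t$ and is never interrupted. It coincides with the real session whenever the latter is completed. Lemma 1 applies to it with $H=G/(2b)$ and biases $\beta_t/(2b)$. It gives (10) outside an event of probability $e^{-L_k}$.

For each $k$, at most $3k$ powers of two lie in $[4^{-k}B,2B)$. Since $\sum_k3ke^{-L_k}\le\delta/2$, the claim follows.

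From now on we assume (9) and (10). We have $w_1/\sqrt L\le\sqrt{1+\log(ed)/L_1}$ and $\sum_k\sum_{b<4^{-k}B}b2^k\le2B$. Therefore
$$\sum_{b,k}J_{b,k}\lesssim UB\log(ed/\delta).\tag{11}$$

**Step 2. The effect of the penalty.** Define
$$Q(\theta)=\operatorname{Risk}(\theta)+\lambda N(\theta-\theta^*),\qquad\mathcal E=\sup_{\theta\in\Theta}\Big\{\tfrac12Q(\theta)-G(\theta)+G(\theta^*)\Big\}\ge0 .$$
With $\Delta=\theta-\theta^*$, the expression in braces equals
$$\lambda\Big(N(\theta^*)-N(\theta)+\tfrac12N(\Delta)\Big)-\tfrac12\operatorname{Risk}(\theta).\tag{12}$$
By the triangle inequality, it is at most $\frac32\lambda N(\theta^*)$.

For a second bound we follow Bellec et al. (2018). Split $N(\Delta)=N_1+N_2$, where $N_1=\sum_{i\le d_0}w_i|\Delta|_{(i)}$. Order the coordinates so that $|\theta_i^*|$ is nonincreasing, and so that $|\Delta_i|$ is nonincreasing for $i>d_0$. Then $N(\theta)\ge\sum_iw_i|\theta_i|$, and $|\theta_i|=|\Delta_i|\ge|\Delta|_{(i)}$ for $i>d_0$. It follows that $N(\theta^*)-N(\theta)\le N_1-N_2$. Thus (12) is at most
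$$\tfrac\lambda2(3N_1-N_2)-\tfrac12\operatorname{Risk}(\theta).$$

This can be positive only if $N_2\le3N_1$. The ratio $w_i/\sqrt{\log(ed/i)}$ is nondecreasing in $i$, so $\Delta$ then lies in the cone of (RG). Moreover $N_1\le W\|\Delta\|_2$, where
$$W^2=\sum_{i\le d_0}w_i^2\le d_0\big(L+1+\log(ed/d_0)\big).$$
Hence $\mathcal E\le\sup_y(\frac32\lambda Wy-\frac\alpha2y^2)=\frac98\lambda^2W^2/\alpha$.

A session completed by time $T$ has $n\le T$. The two bounds on $\mathcal E$ then give $n\mathcal E\lesssim M_b$, where
$$M_b=\min\Big\{\frac{d_0b^2\Lambda_T(d_0)}\alpha,\;b\|\theta^*\|_1\sqrt{T\Lambda_T(1)}\Big\}.$$

**Step 3. Contraction within a run.** Since $G(u)\le G(\theta^*)$, we have
$$Q(u)\le2\mathcal E\qquad\text{and}\qquad Q(\bar x)\le2\mathcal E+2\big(G(\bar x)-G(u)\big).$$
The first inequality gives $\lambda N(u-c)\le\lambda N(c-\theta^*)+2\mathcal E$. Write $V_k=nQ(\bar x)$ for session $k$. By (10),
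$$V_k\le\tfrac14n\lambda N(c-\theta^*)+3n\mathcal E+2bU+2J_{b,k}.$$

From one session to the next, $n\lambda$ and the weights $w_i$ each grow by a factor at most $\sqrt2$. For $k>k_0$, the first term is therefore at most $V_{k-1}/2$. For $k=k_0$, it is at most $2^{k_0}bU$.

If $k$ is the last session of the run completed by time $T$, then $T_b\le4\cdot2^k$. Unrolling the recursion,
$$T_b\operatorname{Risk}(\tilde\theta^b)\le4V_k\lesssim M_b+2^{k_0}bU+\sum_{k'}J_{b,k'} .$$
If the run has no output, then $b=0$ or $T_b\le2^{k_0}$. Since $\operatorname{Risk}(\theta_t)\le2U(b+\beta_t)$, in that case
$$T_b\operatorname{Risk}(\tilde\theta^b)\le2U\Big(2^{k_0}b+\sum_{t\in\text{run}}\beta_t\Big).$$

**Step 4. Conclusion of the proof.** We sum over the runs and use Jensen's inequality, (3), (9) and (11):
$$T\operatorname{Risk}(\tilde\theta_T)\lesssim\min\Big\{\frac{d_0B^2\Lambda_T(d_0)}\alpha,\;B\|\theta^*\|_1\sqrt{T\Lambda_T(1)}\Big\}+UB\Lambda_T(1).$$
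Only the first entry of the minimum used (RG). Under (RG), that entry also absorbs the last term, by (1) and $\Lambda_T(1)\le d_0\Lambda_T(d_0)$. ∎

### A.3 Proof of Theorem 3

**Step 1. The reduction and the learners.** Let $u\in\Theta$ and $e_t=\|y_t-\theta_t\|_1=(\|y_t\|_1-U)_+$. If $\|g_t\|_\infty\le b$, then $\|z_t\|_\infty\le1$ and
$$3b\langle z_t,y_t-u\rangle\ge\langle g_t,\theta_t-u\rangle+be_t,\qquad\|y_t-u\|_2^2\le2\|\theta_t-u\|_2^2+2Ue_t.\tag{13}$$
The first inequality uses $\langle\operatorname{sign}(y_t),y_t-u\rangle\ge\|y_t\|_1-U$. The second uses $\|y_t-\theta_t\|_\infty\le U$.

On $[-U,U]$, the function $f_{t,i}$ is $10\eta^2$-strongly convex and $|f_{t,i}'|\le2\eta$. With $D_t=(x_{t,i}-u_i)^2$, a projected gradient step therefore satisfies
$$f_{t,i}(x_{t,i})-f_{t,i}(u_i)\le\tfrac52\eta^2\big[(t-1)D_t-(t+1)D_{t+1}\big]+\frac{2}{5(t+1)}.$$
Summing with weights $1$ and $t$ gives
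$$\sum_{t\le T}\big(f_{t,i}(x_{t,i})-f_{t,i}(u_i)\big)\le\log(eT),\qquad\sum_{t\le T}t\big(f_{t,i}(x_{t,i})-f_{t,i}(u_i)\big)\le T.\tag{14}$$
By (1), the value of $\eta$ in Algorithm 3 is at most $1/(40U)$, as required.

**Step 2. The inclusion weights.** Let $S$ be the support of $\theta^*$ and
$$\Phi(q)=-\sum_{i\in S}\log q_i-\sum_{i\notin S}\log(1-q_i)\ge0 .$$
Write $\Phi_t=\Phi(q_t)$ and $\Phi_t^+=\Phi(q_t^+)$. Then $\Phi_1\le d_0\log(2ed/d_0)$.

Consider a variable equal to $x_{t,i}$ with probability $q_{t,i}$ and to $0$ otherwise. Its mean is $y_{t,i}$, and its variance is $v_{t,i}=q_{t,i}x_{t,i}^2-y_{t,i}^2$. Under its law, $f_{t,i}$ has mean $5\eta^2v_{t,i}$ and second moment at most $4\eta^2v_{t,i}$, and $|f_{t,i}|\le1$. From $e^{-f}\le1-f+f^2$ we get
$$q_{t,i}e^{-f_{t,i}(x_{t,i})}+(1-q_{t,i})e^{-f_{t,i}(0)}\le e^{-\eta^2v_{t,i}} .$$

As a function of the shift $\nu\in(0,\nu_t)$, $\Phi(q_t^+)$ has derivative $|S|-\sum_iq_{t,i}^+\le0$. So the shift can only lower $\Phi$. With $v_t=\sum_iv_{t,i}$, this gives
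$$\Phi_t^+\le\Phi_t+\sum_{i\in S}f_{t,i}(x_{t,i})+\sum_{i\notin S}f_{t,i}(0)-\eta^2v_t .$$
Put $X_t=\langle z_t,y_t-\theta^*\rangle$ and $\Xi_t=\Phi_t-\Phi_t^++\sum_{i\in S}\big(f_{t,i}(x_{t,i})-f_{t,i}(\theta_i^*)\big)$. The last inequality reads
$$\eta X_t-5\eta^2\|y_t-\theta^*\|_2^2+\eta^2v_t\le\Xi_t.\tag{15}$$

The sharing step gives $q_{t+1,i}\ge\frac t{t+1}q_{t,i}^+$ and $1-q_{t+1,i}\ge(1-\frac p{t+1})(1-q_{t,i}^+)$. Hence $\Phi_{t+1}\le\Phi_t^++2d_0/t$. By convexity we also have $(t+1)\Phi_{t+1}\le t\Phi_t^++\Phi_1$. Combining these with (14),
$$\sum_{t\le T}\Xi_t\le\Phi_1+3d_0\log(eT),\qquad\sum_{t\le T}t\,\Xi_t\le T(\Phi_1+d_0).\tag{16}$$

**Step 3. From regret to risk.** We apply Cauchy–Schwarz on $S$ and on its complement. Since $\sum_iq_{t,i}\le d_0$,
$$X_t^2\le\|y_t-\theta^*\|_1^2\le2d_0\sum_{i\in S}(y_{t,i}-\theta_i^*)^2+2d_0\sum_{i\notin S}q_{t,i}x_{t,i}^2\le2d_0\big(\|y_t-\theta^*\|_2^2+v_t\big).$$
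Fix deterministic weights $\omega_t\in[0,1]$ and let $\bar X_t=\mathbb E_{t-1}X_t$. We apply (F2) to $\omega_tX_t$ with $\nu=\eta/d_0$ and add (15). The terms $v_t$ cancel. With probability at least $1-\delta'$, for all $T$,
$$\eta\sum_{t\le T}\omega_t\bar X_t\le6\eta^2\sum_{t\le T}\omega_t\|y_t-\theta^*\|_2^2+\sum_{t\le T}\omega_t\Xi_t+d_0\log\frac1{\delta'} .$$

By (13), $3B\bar X_t\ge\operatorname{Risk}(\theta_t)+Be_t$. Then (13), (QG) and (1) give $\|y_t-\theta^*\|_2^2\le12B\bar X_t/\alpha$. So the first term on the right is at most half of the left side, and
$$\sum_{t\le T}\omega_t\operatorname{Risk}(\theta_t)\le\frac{864B^2}\alpha\Big(\sum_{t\le T}\omega_t\Xi_t+d_0\log\frac1{\delta'}\Big).$$

We use this for every $k\ge0$, with $\omega_t=\min(1,t2^{-k})$ and $\delta'=\delta/(k+2)^2$. By (16), the choice $k=0$ gives the cumulative bound. The choice $T\le2^k<2T$ has $\sum_{t\le T}\omega_t\ge T/4$ and gives the instantaneous bound, by (16) and Jensen's inequality. For a fixed $T$, no union bound over $k$ is needed. ∎

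### A.4 Proof of Theorem 4

By (3), the rounds that end a run contribute at most $8UB$ in total. The other rounds of level $0$ have $g_t=0$. Consider the other rounds of one run of level $b>0$.

The weights $P_i^j$ stay positive. By the choice of $y_{t,i}$, the quantity
$$\sum_{j\ge1}P_i^j+\frac dU\sum_{\tau\le t}z_{\tau,i}y_{\tau,i}$$
is unchanged by each round, so it equals $1$. It follows that
$$\sum_tz_{t,i}y_{t,i}\le U/d\qquad\text{and}\qquad P_i^j\le1+dT .$$
By the first inequality, the coordinates with $u_i=0$ contribute at most $U$ to $\sum_t\langle z_t,y_t-u\rangle$.

For the other coordinates, fix $j$ and let $\eta=\eta_j$. Since $\log(1+s)\ge s-s^2$ for $|s|\le1/2$, each round $t\ge2^j$ increases $\log P_i^j$ by at least $-f_{t,i}(x_{t,i}^j)$. If there are such rounds, then $2^j\le T$, and (14) gives
$$-\sum_{t\ge2^j}f_{t,i}(u_i)\le\log\big(2^j(1+dT)\big)+\log(eT)\le3\log(edT).$$
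The earlier rounds add at most $2U\eta2^j\le1$. Summing over the coordinates,
$$\sum_t\langle z_t,y_t-u\rangle\le U+5\eta\sum_t\|y_t-u\|_2^2+\frac{4d_0\log(edT)}\eta .$$

We insert (13). The terms $e_t$ can be dropped because $30\eta U\le1$, so
$$\sum_t\langle g_t,\theta_t-u\rangle\le3bU+30b\eta\sum_t\|\theta_t-u\|_2^2+\frac{12\,b\,d_0\log(edT)}\eta .$$
Take the largest $\eta_j\le a/(30b)$. It satisfies $1/\eta_j\le60b/a+40U$. Summing over the runs with (3) proves (5).

Under (QG), we take $a=\alpha/2$ and $u=\theta^*$, take expectations and use (1). For strongly convex losses we take $a=\alpha$. In that case (1) follows by comparing the gradients at two opposite vertices of $\Theta$. ∎

### A.5 Proof of Theorem 5

Let $\ell_t(\theta)=\alpha\|\theta\|_2^2-\frac B2\langle Z_t,\theta\rangle$, where $Z_t\in[-1,1]^d$ has a $d_0$-sparse mean $\mu$. We require $\|\mu\|_\infty\le m_0$, where $m_0=4\alpha U/(d_0B)\le1/2$. This problem belongs to the class, its gradients reveal only $Z_t$, and
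$$\operatorname{Risk}(\theta)=\frac{B^2}{16\alpha}\Big\|\frac{4\alpha\theta}B-\mu\Big\|_2^2 .$$

In the *scalar model* $\mathbb P_m$, the first $d_0$ coordinates of $Z_t$ equal one common random sign of mean $m$, and the others vanish. Let $\hat m$ be the average of the first $d_0$ coordinates of $4\alpha\theta/B$. Then $\operatorname{Risk}(\theta)\ge\frac{d_0B^2}{16\alpha}(\hat m-m)^2$. We write $\hat m_T$ when $\theta=\tilde\theta_T$.

**(a)** Let $m=\sqrt{\log(1/\delta)/(8T)}\le m_0$ and $E=\{\hat m_T\ge m/2\}$. Either $\mathbb P_m(E^c)>1/2$, or (F4) gives $\mathbb P_0(E)\ge\delta^{1/4}/4>\delta$. This proves the claim with $\log(1/\delta)$ as the logarithmic factor.

Next, let $Z_t$ have independent sign coordinates with mean $m'v$. Here $v$ ranges over the set $\mathcal V$ of (F5), and $m'^2=\log|\mathcal V|/(4d_0T)\le m_0^2$. Each law of $(Z_1,\dots,Z_T)$ has divergence at most $\frac14\log|\mathcal V|$ from the centered law. If $|\mathcal V|\ge4$, Fano's inequality gives an error probability of at least $1/4$. This proves the claim with the factor $\log(ed/d_0)$. If $|\mathcal V|<4$, that factor is bounded and the first case covers it. Taking the larger of the two factors proves (a).

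**(b)** This is a version of the argument of Farrell (1964). Let $s(T)=\sqrt{\log\log T/(18T)}$. Suppose that $\varepsilon_T\le\frac{d_0B^2}{16\alpha}s(T)^2$ for all large $T$. Put $T_k=100^k$ and $m_k=3s(T_k)$. We consider only $k\ge k_1$, with $k_1$ so large that $m_k\le m_0$ and $m_k\le s(T_j)/2$ for $k_1\le j<k$.

Let $E_k$ be the event that $k$ is the first index $j\ge k_1$ with $\hat m_{T_j}\ge2s(T_j)$. By assumption, $\mathbb P_{m_k}(E_k)\ge1/2$. The event $E_k$ depends on the first $T_k$ rounds only, so (F4) gives $\mathbb P_0(E_k)\ge1/(4\log T_k)$. The events $E_k$ are disjoint and these lower bounds are not summable, a contradiction.

**(c)** In the scalar model, we apply (F6) to the query $\theta_{t+1}$. Since $\pi^2/m_0^2\le T_0\le\sqrt T$, its Bayes risk is at least $\frac{d_0B^2}{16\alpha}(2t+\sqrt T)^{-1}$. Summing over $0\le t<T$ gives a lower bound of order $d_0B^2\log(T)/\alpha$.

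Part (a) with $\delta=1/16$, applied to the average query, gives a lower bound of order $d_0B^2\log(ed/d_0)/\alpha$. Finally, $\log(edT)\le\log(ed/d_0)+2\log T$ because $T\ge d_0$. ∎

### A.6 Proof of Theorem 6

We build a chain of problems with growing supports. A procedure with small cumulative risk must rule them out one at a time.

**Step 1. The problems.** Set
$$K=\lceil(\log d)^{\kappa+3}\rceil,\quad m=\Big\lfloor\frac{\log d}{\log K}\Big\rfloor,\quad a=\frac1{2md},\quad n=\Big\lfloor\frac{d^2\log(1/\delta)}{32}\Big\rfloor,\quad T=\Big\lfloor\frac{(m-2)n}8\Big\rfloor .$$
Cut the coordinates into $m$ consecutive blocks ending at $K,K^2,\dots,K^{m-1},d$. Let $\mu_i=(l-1)a$ on block $l$. Let $\nu_j=ja$ for $1\le j<m$, and $\nu_m=1/d$. With $\sigma(\theta)=\sum_i\theta_i$, define
$$\theta_i^j=(\nu_j-\mu_i)_+,\qquad r_j=\sigma(\theta^j).$$
For $j<m$, the vector $\theta^j$ is $K^j$-sparse. We have $r_{j+1}-r_j=aK^{j+1}$ for $j\le m-2$, and $r_{m-1}\le\frac14<\frac12\le r_m\le1$.

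In problem $j$, with law $\mathbb P_j$, the loss is $\|\theta\|_2^2+2\sum_i\mu_i|\theta_i|$ plus a random term. This term equals $-2\sigma$, $2|\sigma-r_j|$ or $2\sigma$, with probabilities $\frac12$, $\frac1{2d}$ and $\frac12-\frac1{2d}$. We use the left derivative at $\sigma=r_j$. A gradient then reveals only a random sign of mean $d^{-1}\mathbf 1\{\sigma(\theta)\le r_j\}$.

Up to a constant, the expected loss is
$$\Big[\|\theta\|_2^2+2\sum_i\mu_i|\theta_i|-2\nu_j\sigma\Big]+2\Big[\nu_j\sigma-\tfrac1d\min(\sigma,r_j)\Big].$$
Both brackets are minimal at $\theta^j$. Hence $\theta^*=\theta^j$, and the problem has $\alpha=U=1$ and $B=6$.

Let $M_j$ count the queries up to time $T$ with $\sigma>r_j$. For $j\le m-2$, the second bracket shows that a query with $\sigma>r_{j+1}$ costs at least $2a^2K^{j+1}$ in problem $j$. With probability at least $1-\delta$, the assumption thus gives $M_{j+1}\le2m^2d^2(\log d)^\kappa/K\le2d^2/\log d$. For large $d$, we conclude that
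$$\mathbb P_j(M_{j+1}\ge n)\le\delta.\tag{17}$$

**Step 2. Change of measure.** Fix $j<m$, and stop the procedure just before its $(2n+1)$-th query with $\sigma>r_j$. Problems $j$ and $m$ differ only on such queries. By the chain rule, the divergence of $\mathbb P_m$ from $\mathbb P_j$ on the stopped history is at most $2n/d^2\le\log(1/\delta)/16$. For any event $E$ determined by that history, (F4) gives
$$\mathbb P_m(E)\ge\tfrac18\quad\Longrightarrow\quad\mathbb P_j(E)\ge2^{-8}\sqrt\delta>\delta.\tag{18}$$

For $j\le m-2$, let $E$ be the event that the stopped history contains at least $n$ queries with $\sigma>r_{j+1}$. It contains the event $\{M_{j+1}\ge n,\ M_j-M_{j+1}\le n\}$. By (17) and (18), $\mathbb P_m(E)<1/8$. Therefore
$$T\ge\sum_{j=1}^{m-2}\mathbb E_m[M_j-M_{j+1}]\ge(m-2)\,n\Big(\mathbb P_m(M_{m-1}\ge n)-\tfrac18\Big),$$
so $\mathbb P_m(M_{m-1}\ge n)\le1/4$.

**Step 3. Conclusion.** Let $A$ be the event that $\tilde\theta_T$ is closer to $\theta^m$ than to $\theta^{m-1}$ in Euclidean norm. If $\mathbb P_m(A)\ge1/2$, then (18) with $j=m-1$ and $E=A\cap\{M_{m-1}<n\}$ gives $\mathbb P_{m-1}(A)>\delta$. Otherwise $\mathbb P_m(A^c)>1/2$. In one of the two problems we thus have, with probability greater than $\delta$,
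$$\operatorname{Risk}(\tilde\theta_T)\ge\tfrac14\|\theta^m-\theta^{m-1}\|_2^2\ge\frac{(r_m-r_{m-1})^2}{4d}\ge\frac1{64d}\gtrsim\frac{d\,m\log(1/\delta)}T .$$
Since $m$ is of order $\log d/((\kappa+3)\log\log d)$, the theorem follows. ∎

### A.7 Proof of Proposition 7

Let $\varepsilon=1/(4\sqrt T)$, and let $\mathbf e_i$ be the $i$-th basis vector. Problem $i$ has the loss
$$\max_{|J|=k,\ i\notin J}\|\theta_J\|_2^2+\Big(\sum_j\theta_j-1\Big)^2-\langle Z_t,\theta\rangle,$$
where $Z_t$ has independent sign coordinates with mean $\varepsilon\mathbf e_i$. Ties between coordinates are broken by index. The minimizer over $\Theta$ is $\mathbf e_i$, and $\operatorname{Risk}(\theta)\ge\varepsilon(1-\theta_i)$.

On a $k$-dimensional coordinate subspace, the quadratic part of $F$ is $q(v)=\sum_{j\ne i}v_j^2+(\sum_jv_j)^2$. Cauchy–Schwarz gives $v_i^2\le kq(v)$. Hence $q(v)\ge\|v\|_2^2/(k+1)$, which is the stated strong convexity.

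Let $E_i$ be the event that $i$ is among the $k$ largest coordinates, in absolute value, of some query or of $\tilde\theta_T$. Consider the reference problem with centered $Z_t$ and no constraint $i\notin J$. There $\sum_i\mathbb P(E_i)\le k(T+1)$, so $\mathbb P(E_i)\le1/4$ for some $i$.

By Pinsker's inequality, giving $Z_t$ the mean $\varepsilon\mathbf e_i$ changes this probability by at most $\sqrt{T\varepsilon^2/2}\le1/4$. Adding the constraint $i\notin J$ changes no gradient outside $E_i$. So in problem $i$, with probability at least $1/2$, the event $E_i$ fails. Then $|\tilde\theta_{T,i}|\le1/2$ and the risk is at least $\varepsilon/2$. ∎

## B Standard inequalities

**(F1) Follow the regularized leader** (Orabona, 2019). Let $R$ be $\mu$-strongly convex for $\|\cdot\|_1$ on a compact convex set $K$. Let $x_t$ minimize $R+\sum_{\tau<t}\langle\gamma_\tau,\cdot\rangle$ over $K$. Then, for all $u\in K$,
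$$\sum_t\langle\gamma_t,x_t-u\rangle\le R(u)-\min_KR+\frac1{2\mu}\sum_t\|\gamma_t\|_\infty^2 .$$

**(F2) Bounded increments.** Let $X_t$ be adapted, with $|X_t|\le M_t$ for a predictable $M_t$, and let $\nu>0$. With probability at least $1-\delta$, for all $T$,
$$\sum_{t\le T}(\mathbb E_{t-1}X_t-X_t)\le\frac\nu2\sum_{t\le T}M_t^2+\frac{\log(1/\delta)}\nu .$$
This is Hoeffding's lemma followed by Ville's maximal inequality.

**(F3) Nonnegative increments.** Let $Y_t\in[0,B]$ be adapted. With probability at least $1-\delta$, for all $T$,
$$\sum_{t\le T}\mathbb E_{t-1}Y_t\le2\sum_{t\le T}Y_t+2B\log(1/\delta).$$
This follows from Ville's inequality, since $e^{-y}\le1-y/2$ on $[0,1]$.

**(F4) Change of measure.** By data processing, for probability measures $P,Q$ and an event $E$ with $P(E)>0$,
$$Q(E)\ge\exp\Big(-\frac{\mathrm{KL}(P,Q)+\log2}{P(E)}\Big).$$
A random sign of mean $m$ has divergence at most $m^2$ from a centered sign.

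**(F5) Packing and Fano's inequality** (Massart, 2007, Lemmas 4.7 and 4.10; Tsybakov, 2009, Chapter 2). There is a set $\mathcal V\subset\{0,1\}^d$ of $d_0$-sparse vectors, with pairwise squared distances $\gtrsim d_0$, such that
$$d_0\log(ed/d_0)\lesssim\log|\mathcal V|\le d_0\log(ed/d_0).$$
If $|\mathcal V|$ laws have divergence at most $I$ from a common law, then any test between them has average error probability at least $1-(I+\log2)/\log|\mathcal V|$.

**(F6) Van Trees' inequality** (Tsybakov, 2009, Chapter 2). Let $m$ have density $m_0^{-1}\cos^2(\pi m/(2m_0))$ on $[-m_0,m_0]$, where $m_0\le1/2$. Any estimator of $m$ from $t$ independent signs of mean $m$ has Bayes squared error at least $(4t/3+\pi^2/m_0^2)^{-1}$.
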